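\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\mathbf s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Counting the Chambers of the Moment Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a coadjoint orbit of $SU(n)$, with the action of the maximal torus. We show that the largest possible number of chambers of its moment polytope is
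$4^{n^2}n^{-3n/2}\big(e/(8\sqrt{2\pi})+o(1)\big)^n$.
This answers a question of Goldin, Holm and Jeffrey. For generic orbits whose eigenvalues have a limiting distribution, we find the number of chambers to the same precision. It is governed by an entropy maximization, and the extremal orbits have Gaussian spectrum. In particular, the reduced spaces of a single orbit can realize $4^{n^2}n^{-O(n)}$ homotopy types.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\{x\in\R^n: x_1+\dots+x_n=0\}$ and $d=n-1$. For nonzero $\lambda\in V$, the Hermitian matrices with eigenvalues $\lambda_1,\dots,\lambda_n$ form a coadjoint orbit $M_\lambda$ of $SU(n)$. The diagonal torus $T$ acts on it with the moment map
$$\Phi:M_\lambda\longrightarrow V$$
that sends a matrix to its diagonal. The image is the convex hull $\Delta(\lambda)$ of the rearrangements of $\lambda$. The connected components of the set of regular values in $\Delta(\lambda)$ are its \emph{chambers}, and we write $N(\lambda)$ for their number. Our aim is to determine the size of $N(\lambda)$. It is unchanged by scaling, so we always take $|\lambda|^2=n$.

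Exact values are known in low rank. Guillemin, Lerman and Sternberg \cite{GLS} treated some degenerate orbits of $SU(4)$. Billey, Guillemin and Rassart \cite{BGR} treated the generic ones, which have several hundred chambers, the number depending on $\lambda$. Goldin, Holm and Jeffrey \cite{GHJ} proved that $N(\lambda)$ is the number of distinct kernels of the Kirwan map. They were motivated by this counting problem, and they asked for a bound valid for general $n$ \cite[\S4.1]{GHJ}. The closest asymptotic results that we know concern arrangements of whole hyperplanes. Zuev \cite{Zu} showed that there are $2^{n^2+o(n^2)}$ threshold functions, and Gutekunst, M\'esz\'aros and Petersen \cite{GMP} obtained the same estimate for the chambers of the resonance arrangement.

To state our result, put
$$B_n=\frac1{d!}\left(\frac12\binom{2n}{n}\right)^{d}
=4^{n^2}n^{-3n/2}\left(\frac{e}{8\sqrt\pi}+o(1)\right)^n .$$
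Call $\lambda$ \emph{generic} if $\ip q\lambda\ne0$ for every integer vector $q$ with $|q_i|\le (n+1)!$ that is not a multiple of $\one=(1,\dots,1)$. This excludes finitely many rational hyperplanes. Let $m_x=\frac1n\sum_i\delta_{x_i}$ be the empirical measure of a vector $x$. For probability measures on $\R$, write $\mu\preceq\nu$ if $\int\psi\,d\mu\le\int\psi\,d\nu$ for all convex $\psi$. Let $h(\mu)$ be the differential entropy, which is $-\infty$ if $\mu$ has no density. Define
$$F(\mu)=h(\mu)-\tfrac12\log\big(2\pi e(1+\var\mu)\big),\qquad
\Theta(\nu)=\sup_{\mu\preceq\nu}F(\mu).$$

\begin{theorem}\label{th:main}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item The maximum over all coadjoint orbits of $SU(n)$ is
$$\max_\lambda N(\lambda)=B_n\,2^{-n/2+o(n)}
=4^{n^2}n^{-3n/2}\left(\frac{e}{8\sqrt{2\pi}}+o(1)\right)^n.$$
\item Let $\lambda=\lambda^{(n)}$ be a sequence such that $\max_j|\lambda_j|=o(\sqrt n)$ and $m_\lambda$ converges weakly to $\nu$. Then
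$$\limsup\frac1n\log\frac{N(\lambda)}{B_n}\le\Theta(\nu).$$
If every $\lambda^{(n)}$ is generic, the limit exists and equals $\Theta(\nu)$.
\item If a sequence $\lambda^{(n)}$ attains the maximum in {\rm(1)} up to a factor $e^{o(n)}$, then $m_\lambda$ converges weakly to the standard Gaussian measure. For generic sequences the converse holds.
\end{enumerate}
\end{theorem}

The number $B_n$ is essentially the number of ways to choose $d$ walls of $\Delta(\lambda)$. The difficulty is that most choices do not give a vertex of a chamber. The hyperplanes spanned by $d$ random walls meet inside $\Delta(\lambda)$ with exponentially small probability. When they do, the common point may miss the walls themselves, or may lie on many other walls. All of this has to be controlled on the rare event.

We do so with a smoothed form of the Kac--Rice formula \cite{AW}. Counting regions by bases, and showing that a random basis spans no further sign vectors, follows Zuev \cite{Zu} and Odlyzko \cite{Od}. The determinant estimates use the base-times-height method of Tao and Vu \cite{TV} and the moment identities of volume sampling \cite{DW}. Lemma \ref{le:cos} starts with a device from Haagerup's work on the Khintchine inequality \cite{Ha}.

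\begin{rem}
The formula for $\Theta$ has a heuristic explanation, which the proof does not use. If the normals of the walls were Gaussian, the common point of $d$ of them would have a Cauchy density proportional to $(n+|x|^2)^{-n/2}$. The mass that this gives to $\Delta(\lambda)$ is about $e^{n\Theta(\nu)}$.
\end{rem}

Our results determine $N(\lambda)$ only up to a factor $e^{o(n)}$, and for non-generic orbits they give only upper bounds. We do not treat groups of other types.

\section{Background}

\subsection{Walls and vertices}
For any real vector $z$, let $\Delta(z)$ be the convex hull of its rearrangements. A vector $z'$ of the same length lies in $\Delta(z)$ exactly when $\sum z'_i=\sum z_i$ and
\begin{equation}\label{eq:major}
\sum_i(z'_i-t)_+\le\sum_i(z_i-t)_+\qquad\text{for all }t\in\R.
\end{equation}
In that case $m_{z'}\preceq m_z$; see \cite{MO}. Let
$$\cS=\Big\{s=(a,b)\in\{\pm1\}^n\times\{\pm1\}^n:\ \sum a_i=\sum b_j\Big\},\qquad |\cS|=\binom{2n}n.$$
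For $s\in\cS$ put $I=\{i:a_i=1\}$, $J=\{j:b_j=1\}$ and
$$Z_s(x)=\ip ax-\ip b\lambda .$$
If $a\ne\pm\one$, the hyperplane $H_s=\{x\in V:Z_s(x)=0\}$ contains the \emph{wall}
$$W_s=\{x\in V:\ x_I\in\Delta(\lambda_J),\ x_{I^c}\in\Delta(\lambda_{J^c})\}.$$
A matrix is a critical point of $\Phi$ exactly when it is block diagonal for some proper subset $I$. By the Schur--Horn theorem, the set of critical values is therefore the union of the walls. Each facet of $\Delta(\lambda)$ lies in some $H_s$. We also use the known fact that the chambers are convex (\cite{GLS}, \cite[\S3]{BGR}).

A tuple $\bs=(s_1,\dots,s_d)\in\cS^d$, with $s_k=(a_k,b_k)$, defines a map
$$A:V\to\R^d,\qquad Ax=(\ip{a_1}x,\dots,\ip{a_d}x).$$
Determinants are taken in orthonormal bases. If $A$ is invertible, the hyperplanes $H_{s_k}$ meet in one point $v(\bs)$. Write $\PP$ and $\E$ for probability and expectation under the uniform measure on $\cS$ or $\cS^d$, and set
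$$\Pi(\lambda)=\PP\big(A\text{ is invertible and }v(\bs)\in\Delta(\lambda)\big).$$
Call an interior point $v$ of $\Delta(\lambda)$ a \emph{crossing} if $v=v(\bs)$ for a tuple such that each $W_{s_k}$ contains a neighborhood of $v$ in $H_{s_k}$.

\begin{lemma}\label{le:vertices}
We have $N(\lambda)\le B_n\Pi(\lambda)$. Moreover, there is an injection from crossings to chambers under which each crossing lies in the closure of its chamber.
\end{lemma}

\begin{proof}
Fix a linear function $\ell$ on $V$ that is nonconstant on every line parallel to $d-1$ hyperplanes $H_s$ with independent normals. Any $d$ of the hyperplanes with independent normals, or translates of them, bound $2^d$ orthants. The function $\ell$ is minimized at the apex on exactly one of these.

The hyperplanes $H_s$ cut $\Delta(\lambda)$ into at least $N(\lambda)$ regions. Choose a point in each region, and translate the hyperplanes slightly so that any of them with a common point have independent normals. The chosen points lie in distinct regions of the new arrangement, all close to $\Delta(\lambda)$. Each of these regions is determined by its $\ell$-minimal vertex, and hence by $d$ hyperplanes with independent normals. If the translations are small enough, the corresponding original hyperplanes meet in $\Delta(\lambda)$. Each such set of hyperplanes comes from at least $2^dd!$ tuples, which gives the inequality.

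Now let $v$ be a crossing, and let $O$ be the open orthant at $v$ on which $\ell>\ell(v)$. Some chamber $C$ has $v$ in the closure of $C\cap O$. If $C\not\subset O$, convexity gives segments in $C$, arbitrarily close to $v$, that cross one of the $H_{s_k}$. These meet a wall, which is impossible. So $C\subset O$, and $v$ is recovered from $C$ as the unique minimum of $\ell$ on $\overline C$.
\end{proof}

\subsection{Random walls}
Let $\varphi_\rho$ be the centered Gaussian density on $\R$ with standard deviation $\rho$. For $x\in V$ put
$$f(x)=\E\,\varphi_\rho(Z_s(x)).$$
Let $\PP_x$ be the probability measure on $\cS$ with density $\varphi_\rho(Z_s(x))/f(x)$ relative to $\PP$. It favors hyperplanes passing near $x$. We use the same symbol for the product measure on $\cS^d$. For any function $G$ on $\cS^d$,
\begin{equation}\label{eq:tilt}
\E\Big[G\prod_{k=1}^d\varphi_\rho(Z_{s_k}(x))\Big]=f(x)^d\,\E_x[G].
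\end{equation}
Define a symmetric operator $\Gamma_x$ on $V$ by $\ip{\Gamma_xw}w=\E_x\ip aw^2$. Its trace is at most $n$. Let $e_j$ denote the $j$th elementary symmetric function of the eigenvalues. For a $j\times j$ matrix with independent identically distributed rows, the expected squared determinant is $j!$ times the determinant of the second moment matrix of a row. The Cauchy--Binet formula then gives
\begin{equation}\label{eq:CB}
\E_x\,e_j(A^*A)=\binom dj\,j!\,e_j(\Gamma_x).
\end{equation}

By \emph{free signs} we mean independent uniform elements of $\{\pm1\}$. Thus $\PP$ is the law of $2n$ free signs conditioned on an event of probability $|\cS|/4^n$. This probability is at least $1/(2\sqrt n)$ and is asymptotic to $1/\sqrt{\pi n}$. Besides Hoeffding's inequality, we need two facts about free signs $a_i$.
\begin{enumerate}
\item[(P1)] If at least $k$ of the reals $c_i$ are nonzero, then $\sum c_ia_i$ takes any given value with probability at most $k^{-1/2}$ \cite{Er}.
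\item[(P2)] If $\pr_E$ is the orthogonal projection onto a $k$-dimensional subspace $E\subset\R^n$, then $\big||\pr_Ea|-\sqrt k\big|>t$ has probability at most $2e^{-ct^2}$, where $c>0$ is an absolute constant \cite[Theorem 2.1]{RV}.
\end{enumerate}

\subsection{Entropy and the convex order}
Let $\cC$ be the set of probability measures on $\R$ with second moment at most $4$. It is weakly compact, and the integral of a Lipschitz function is continuous on it. In particular, the measure $\nu$ in Theorem \ref{th:main} has mean $0$ and variance at most $1$. Put $U_\mu(t)=\int(y-t)_+\,d\mu(y)$. Then $\mu\preceq\nu$ holds exactly when the means agree and $U_\mu\le U_\nu$. So the order can be tested on $1$-Lipschitz convex functions.

\begin{lemma}\label{le:sanov}
Let $\mu\in\cC$ and let $r>h(\mu)$ be real. There is a neighborhood $\mathcal U$ of $\mu$ in $\cC$ such that $\vol\{x\in V:m_x\in\mathcal U\}\le e^{rn}$ for large $n$.
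\end{lemma}

\begin{proof}
Forgetting the last coordinate maps $V$ onto $\R^d$. It divides volumes by $\sqrt n$, changes $m_x$ by $O(1/n)$ in total variation, and keeps second moments bounded. So we may work in $\R^d$. Apply the upper bound in Sanov's theorem \cite[Theorem 6.2.10]{DZ} to the density $\frac12e^{-|y|}$. The relative entropy of $\mu$ is $-h(\mu)+\log2+\int|y|\,d\mu$, and relative entropy is lower semicontinuous. The product density at $x$ is $\exp(-d(\log2+\int|y|\,dm_x))$. Since $\int|y|\,dm$ is continuous on measures of bounded second moment, the lemma follows.
\end{proof}

\section{The Main Theorem and its Proof}

We begin with the upper bounds. The first of them must hold even when a few eigenvalues dominate the others, and this is the role of the next lemma. For a unit vector $z$ put
$$\beta(z)=2^{-1/2}\Big(1-\frac1{200}\sum_jz_j^4\Big).$$

\begin{lemma}\label{le:cos}
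If $g$ is a standard Gaussian variable, $|z|=1$ and $r\ge1$, then $\E\prod_j|\cos(rgz_j)|\le\beta(z)$.
\end{lemma}

\begin{proof}
Discard the zero coordinates. By the weighted arithmetic-geometric mean inequality, the product is at most $\sum_jz_j^2|\cos(rgz_j)|^{1/z_j^2}$. So it suffices to show that, for $p\ge1$,
\begin{equation}\label{eq:cos}
\E|\cos(rg/\sqrt p)|^p\le2^{-1/2}\Big(1-\frac1{200p}\Big).
\end{equation}
On the circle $\R/\pi\mathbb Z$, both $|\cos|^p$ and the density of $g/\sqrt p$ are symmetric and decrease away from $0$. Hence $\E|\cos(y+g/\sqrt p)|^p$ is largest at $y=0$. Since $rg$ has the law of $g$ plus an independent variable, we may take $r=1$. Write $Y=|\cos(g/\sqrt p)|$.

Suppose $p=1+u$ with $0\le u\le1$, and put $q=e^{-2/p}$. Then $\E Y^2=(1+q)/2$. The Fourier series of $|\cos|$ gives
$$\E Y=\frac2\pi+\frac4\pi\sum_{k\ge1}\frac{(-1)^{k+1}q^{k^2}}{4k^2-1}\le\frac2\pi+\frac{4q}{3\pi}.$$
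Now $Y^p\le(1-u)Y+uY^2$. Also $q\le e^{-2}(1+2u)$, because $q$ is concave in $p\ge1$. Therefore
$$\E Y^p\le0.6367-0.1367u+0.1354(1+2u)(0.4245+0.0755u).$$
The right side is convex in $u$ and is at most $0.7032$ at both endpoints. This is less than $0.995\cdot2^{-1/2}$.

Suppose $p\ge2$. For $|y|\le\pi/2$ we have $\cos y\le\exp(-y^2/2-y^4/12)$. The range $|g/\sqrt p|\le\pi/2$ therefore contributes at most
$$2^{-1/2}\,\E e^{-g^4/(48p)}\le2^{-1/2}\Big(1-\frac1{16p}+\frac{105}{4608p^2}\Big)\le2^{-1/2}\Big(1-\frac{0.05}p\Big).$$
The range $|g/\sqrt p-k\pi|\le\pi/2$ contributes at most
$$\E e^{-(g-k\pi\sqrt p)^2/2}=2^{-1/2}e^{-k^2\pi^2p/4}.$$
The sum of these terms over $k\ne0$ is at most $2^{-1/2}\cdot0.03/p$. This proves \eqref{eq:cos}.
\end{proof}

\begin{prop}\label{pr:upper}
Uniformly in $\lambda$, we have $\Pi(\lambda)\le e^{o(n)}\beta(\lambda/\sqrt n)^n$. For a sequence as in Theorem \ref{th:main}(2), we have $\limsup\frac1n\log\Pi(\lambda)\le\Theta(\nu)$.
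\end{prop}

\begin{proof}
Fix $0<\epsilon\le\delta\le\frac12$ and take $\rho=\epsilon\sqrt n$. Let $\Delta^+$ be the set of points of $V$ within distance $\delta\sqrt n$ of $\Delta(\lambda)$, so that $|x|\le(1+\delta)\sqrt n$ on $\Delta^+$. Until the last step, error terms depend only on $\epsilon$ and $\delta$.

\smallskip\noindent\emph{Step 1: an integral bound.} Put $\tau=2\rho^2/\delta^2$. If $A$ is invertible and $v(\bs)\in\Delta(\lambda)$, then
\begin{align*}
\int_{\Delta^+}\prod_k\varphi_\rho(Z_{s_k}(x))\,dx
&\ge(2\pi\rho^2)^{-d/2}\int_{|u|\le\delta\sqrt n}e^{-|Au|^2/2\rho^2-|u|^2/\delta^2}\,du\\
&\ge\tfrac12\det(A^*A+\tau)^{-1/2}.
\end{align*}
Indeed, the Gaussian measure in the middle has covariance at most $\delta^2/2$, so by Markov's inequality the ball carries at least half of its mass. Maclaurin's inequality gives $e_j(\Gamma_x)\le\binom dj(n/d)^j\le e\binom dj$. By \eqref{eq:CB},
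$$\E_x\det(A^*A+\tau)\le e\sum_{i=0}^d\tau^i\binom di^2(d-i)!\le e\,d!\sum_{i\ge0}\frac{(\tau d)^i}{(i!)^2}\le e\,d!\,e^{2\sqrt{\tau d}}.$$
Taking expectations, and using \eqref{eq:tilt} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:KRupper}
\Pi(\lambda)\le4\sqrt{d!}\;e^{2\epsilon n/\delta}\int_{\Delta^+}f(x)^d\,dx .
\end{equation}

\smallskip\noindent\emph{Step 2: the integrand.} The vector $z=(x,\lambda)/\sqrt n\in\R^{2n}$ has sum $0$ and norm at most $2$. We have $\sqrt n f(x)=\E\varphi_\epsilon(\ip{s'}z)$, where $s'=(a,-b)$ is uniform among sign vectors with sum $0$. Such a vector can be made from $2n$ free signs with sum $2m$ by reversing $|m|$ of the majority signs, chosen at random. Given $m$, the reversed set is a uniform set of size $|m|$. So the inner product with $z$ changes by a quantity of mean square at most $4\E|m|\cdot|z|^2/2n=O(n^{-1/2})$. Since $\varphi_\epsilon$ is Lipschitz, we may pass to free signs. Fourier inversion then gives
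$$\sqrt n f(x)=\frac1{2\pi}\int e^{-\epsilon^2t^2/2}\prod_i\cos\frac{tx_i}{\sqrt n}\prod_j\cos\frac{t\lambda_j}{\sqrt n}\,dt+o(1).$$
Define
$$\sigma(x)^2=\epsilon^2+\frac1n\sum_{|x_i|\le n^{1/4}}x_i^2,\qquad
\Psi(\sigma)=\frac1{2\pi}\int e^{-\sigma^2t^2/2}\prod_j\Big|\cos\frac{t\lambda_j}{\sqrt n}\Big|\,dt.$$
The range $|t|>n^{1/4}$ contributes $o(1)$. On the rest we use $|\cos y|\le e^{-y^2/2}$ for $|y|\le1$. Thus $\sqrt nf(x)\le\Psi(\sigma(x))+o(1)$, and \eqref{eq:KRupper} becomes
\begin{equation}\label{eq:upper2}
\Pi(\lambda)\le e^{-n/2+2\epsilon n/\delta+o(n)}\int_{\Delta^+}\big(\Psi(\sigma(x))+o(1)\big)^d\,dx.
\end{equation}

\smallskip\noindent\emph{Step 3: arbitrary $\lambda$.} Put $\beta=\beta(\lambda/\sqrt n)$ and $\sigma_0^2=(1+\delta)^2+\epsilon^2$. Lemma \ref{le:cos} gives $\Psi(\sigma)\le\beta/(\sigma\sqrt{2\pi})$ for $\sigma\le1$. Since $\Psi$ is decreasing,
$$\Psi(\sigma)\le\frac{\sigma_0\beta}{\sigma\sqrt{2\pi}}\qquad\text{for }\sigma\le\sigma_0 .$$
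A point of $\Delta^+$ has at most $3\sqrt n$ coordinates exceeding $n^{1/4}$ in absolute value, and each is at most $2\sqrt n$. If $\sigma(x)\le\sigma$, the other coordinates lie in a ball of radius $\sigma\sqrt n$. Projecting to the first $d$ coordinates and summing over the positions of the large ones, we find
$$\vol\{x\in\Delta^+:\sigma(x)\le\sigma\}\le e^{o(n)}(2\pi e\sigma^2)^{n/2}$$
uniformly for $\epsilon\le\sigma\le2$. Cut the range of $\sigma$ into $O(n)$ intervals of ratio $1+1/n$. This gives $\int_{\Delta^+}\sigma(x)^{-d}dx\le e^{o(n)}(2\pi e)^{n/2}$. Hence $\Pi(\lambda)\le e^{2\epsilon n/\delta+o(n)}(\sigma_0\beta)^n$. Letting $\epsilon\to0$ and then $\delta\to0$ proves the first assertion.

\smallskip\noindent\emph{Step 4: a limiting spectrum.} Now $\max|\lambda_j|=o(\sqrt n)$. The product in $\Psi$ is at most $e^{-t^2/2}$ for $|t|\le\sqrt n/\max|\lambda_j|$, so
$$\Psi(\sigma)\le(2\pi(1+\sigma^2))^{-1/2}+o(1)\qquad\text{for }\sigma\ge\epsilon.$$
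Fix a real $\theta>\Theta(\nu)$. We choose a neighborhood of each $\mu\in\cC$, independently of $\epsilon$ and $\delta$.

Suppose $\mu\preceq\nu$. Choose $r>h(\mu)$ and $v'\in(-1,\var\mu)$ such that $r-\frac12\log(2\pi e(1+v'))<\theta$. Choose a continuous compactly supported $\chi$ with $0\le\chi(y)\le y^2$ and $\int\chi\,d\mu>v'$. Take a neighborhood as in Lemma \ref{le:sanov} on which the last inequality persists. For large $n$, points $x$ with $m_x$ in this neighborhood have $\sigma(x)^2\ge v'$. They contribute at most $e^{\theta n+2\epsilon n/\delta+o(n)}$ to the right side of \eqref{eq:upper2}.

Suppose $\mu\not\preceq\nu$. Take a $1$-Lipschitz convex $\psi$, a number $\delta_\mu>0$, and a neighborhood on which $\int\psi\,dm>\int\psi\,d\nu+2\delta_\mu$. Every $x\in\Delta^+$ satisfies $\int\psi\,dm_x\le\int\psi\,dm_\lambda+\delta$. If $\delta<\delta_\mu$ and $n$ is large, this neighborhood contributes nothing.

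Finitely many of the neighborhoods cover $\cC$. Fix $\delta$ smaller than each of the finitely many $\delta_\mu$ that occur, and let $\epsilon\to0$. We obtain $\limsup\frac1n\log\Pi(\lambda)\le\theta$.
\end{proof}

We turn to the lower bound, which is the harder part. For a compact interval $\cJ$ and $\gamma>0$, let $D=D(\cJ,\gamma)$ be the set of $p\in V$ whose coordinates lie in the interior of $\cJ$ and satisfy
$$\sum_i(p_i-t)_+<\sum_j(\lambda_j-t)_+-\gamma n\qquad\text{for all }t\in\cJ.$$
We use the following observation twice. If two vectors have the same length and sum, and the coordinates of $z'$ lie in $\cJ$, then \eqref{eq:major} is automatic for $t\notin\cJ$. In particular, $D$ is an open subset of $\Delta(\lambda)$.

\begin{prop}\label{pr:lower}
Let $\lambda$ be a generic sequence as in Theorem \ref{th:main}(2), and let $\theta<\Theta(\nu)$ be real. There are $\cJ$ and $\gamma$ such that, for large $n$, at least $B_ne^{\theta n}$ chambers meet $D(\cJ,\gamma)$.
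\end{prop}

We first find a large set of points well inside $\Delta(\lambda)$. We then show that $d$ walls passing near such a point have a large determinant and give a crossing. Finally we show that the crossings are distinct. From here on, $c>0$ and $C$ denote constants that are independent of $n$ and $x$.

\begin{lemma}\label{le:mu}
There is a probability measure $\mu$ with bounded density, mean $0$, variance at most $1$ and $F(\mu)>\theta$, which has the following property. Its support lies in the interior of a compact interval $\cJ$, and $U_\mu\le U_\nu-4\gamma$ on $\cJ$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
Choose a random variable $X$ whose law $\mu_0$ satisfies $\mu_0\preceq\nu$ and $F(\mu_0)>\theta$. Then $\nu\neq\delta_0$. Let $\cJ_0$ be the interior of the convex hull of the support of $\nu$. On $\cJ_0$ we have $U_\nu(t)>(-t)_+$. So for small $r_0$, an independent variable $Y$ uniform on $[-r_0,r_0]\subset\cJ_0$ has $U_Y<U_\nu$ on $\cJ_0$.

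Let $X_r$ equal $X$ when $|X|\le r$, and equal the conditional mean of $X$ on $\{|X|>r\}$ otherwise. For $0<\eta<1$, let $\mu$ be the law of $(1-\eta)X_r+\eta Y$. It has mean $0$, bounded density, and compact support in $\cJ_0$. By convexity, $U_\mu\le(1-\eta)U_\nu+\eta U_Y<U_\nu$ on $\cJ_0$. This gives $\cJ$ and $\gamma$, and also $\mu\preceq\nu$, so $\var\mu\le1$. Moreover $\var\mu\le\var\mu_0+\eta^2r_0^2$. Conditioning on whether $|X|\le r$ shows that $h(\mu)$ is at least
$$\PP(|X|\le r)\Big(h\big(X\,\big|\,|X|\le r\big)+\log(1-\eta)\Big)+\PP(|X|>r)\log(2r_0\eta).$$
This tends to $h(\mu_0)+\log(1-\eta)$ as $r\to\infty$. Take $\eta$ small and then $r$ large.
\end{proof}

Fix $\mu$, $\cJ$ and $\gamma$ as in the lemma. Let $v_0=\var\mu$, and choose $t_0>0$ with $t_0|y|\le\pi/4$ for $y\in\cJ$.

\begin{lemma}\label{le:X}
There are sets $X_n\subset V$ of volume at least $e^{nh(\mu)-o(n)}$ such that, uniformly for $x\in X_n$,
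\begin{enumerate}
\item the coordinates of $x$ lie in a fixed compact subset of the interior of $\cJ$, and $m_x\to\mu$ weakly;
\item $\big|\sum_je^{2itx_j}\big|\le(1-c)n$ for $t_0\le|t|\le n^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\R^n$ have independent coordinates with law $\mu$. By the law of large numbers, with probability tending to $1$ its mean is $o(1)$, its empirical measure is within $o(1)$ of $\mu$, and its density is $e^{-nh(\mu)+o(n)}$. Since $\mu$ has a density, $\sup_{|t|\ge t_0}|\int e^{2ity}d\mu|<1$. Hoeffding's inequality on a net of $O(n^4)$ values of $t$ then shows that $\xi$ satisfies (2) with probability tending to $1$. The vectors with all these properties fill a volume of at least $e^{nh(\mu)-o(n)}$. Let $X_n$ be their orthogonal projection to $V$. The fibers have length $O(\sqrt n)$, and (2) is unchanged by adding a multiple of $\one$.
\end{proof}

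From now on $\rho=n^{-3}$, and all estimates are uniform for $x\in X_n$.

\begin{lemma}\label{le:local}
We have $f(x)=(1+o(1))\big(2\pi n(1+v_0)\big)^{-1/2}$. For large $n$, every eigenvalue of $\Gamma_x$ is at least $2/5$.
\end{lemma}

\begin{proof}
For $w\in V$ with $|w|\le1$, let $f(x,w)=\E\big[\varphi_\rho(Z_s(x))e^{i\ip aw}\big]$. Apply Fourier inversion both to $\varphi_\rho$ and to the condition $\sum a_j=\sum b_j$. This gives
$$f(x,w)=\frac{4^n}{2\pi^2|\cS|}\int_{\R}\int_{-\pi/2}^{\pi/2}e^{-\rho^2t^2/2}\prod_j\cos(tx_j+u+w_j)\prod_j\cos(t\lambda_j+u)\,du\,dt.$$
We have $|\cos y|\le e^{-(\sin y)^2/2}$ and $\sin^2(y+w_j)\ge\frac12\sin^2y-w_j^2$. So the first product has absolute value at most $2\exp(-\frac14\sum_j\sin^2(tx_j+u))$.

For $|t|\le t_0$ we have $|tx_j+u|\le3\pi/4$. The sum in the exponent is then at least a constant times $t^2|x|^2+nu^2$, and hence at least $cn(t^2+u^2)$. For $t_0\le|t|\le n^4$ it is at least $cn$, by Lemma \ref{le:X}(2). For $|t|>n^4$ the Gaussian factor makes the integral negligible. Thus, after the substitution $(t,u)=(t',u')/\sqrt n$, the contribution from outside a large bounded set of $(t',u')$ is uniformly small.

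Take $w=0$. On a bounded set the integrand tends uniformly to $\exp(-(1+v_0)t'^2/2-u'^2)$, because $x,\lambda\in V$ and $\max|\lambda_j|=o(\sqrt n)$. Integrating gives the formula for $f(x)$.

Now take $|w|=1$, and put $\hat x=x/\sqrt n$. On a bounded set all the cosines have arguments of size less than $\pi/2$. So the integrand has absolute value at most
$$\exp\big(-\tfrac12|t'\hat x+w|^2-\tfrac12t'^2-u'^2\big).$$
Completing the square, for some real $t_*$ we have
$$|t'\hat x+w|^2+t'^2\ge(1+|\hat x|^2)(t'-t_*)^2+(1+|\hat x|^2)^{-1}.$$
Since $|\hat x|^2\to v_0\le1$, it follows that $|f(x,w)|\le(e^{-1/4}+o(1))f(x)$. Therefore
$$\E_x\ip aw^2\ge2\,\E_x(1-\cos\ip aw)\ge2(1-e^{-1/4})-o(1),$$
and $2(1-e^{-1/4})>0.44$.
\end{proof}

It follows that, for large $n$,
\begin{equation}\label{eq:density}
\text{$\PP_x$ on $\cS$ has density at most $n^5$ relative to free signs.}
\end{equation}

\begin{lemma}\label{le:det}
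We have
$$\E_x(\det A)^2\ge d!\,e^{-o(n)},\qquad \E_x(\det A)^4\le(d!)^2e^{o(n)}.$$
The invertible $A$ with $\|A^{-1}\|>n$ contribute a fraction $o(1)$ of $\E_x(\det A)^2$.
\end{lemma}

\begin{proof}
Let $E\subset V$ have dimension $k\geq1$. Use \eqref{eq:density} and (P2) with $t=\log n$. Since $|a|^2=n$, we get for large $n$
$$\E_x|\pr_Ea|^2\ge(\sqrt k-2\log n)_+^2,\qquad\E_x|\pr_Ea|^4\le(\sqrt k+2\log n)^4.$$
Now $|\det A|$ is the product of the distances from each row to the span of the earlier rows. Conditioning on one row after another gives
$$\E_x(\det A)^4\le\prod_{k=1}^d(\sqrt k+2\log n)^4=(d!)^2e^{O(\sqrt n\log n)}.$$
Next let $E$ be spanned by eigenvectors for the $k$ smallest eigenvalues of $\Gamma_x$. We see that the $k$th smallest eigenvalue is at least $(1-2k^{-1/2}\log n)_+^2$. Use this for $k\ge16\log^2n$, and Lemma \ref{le:local} for smaller $k$. Then $\det\Gamma_x\ge e^{-O(\sqrt n\log n)}$, while $\E_x(\det A)^2=d!\det\Gamma_x$ by \eqref{eq:CB}.

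Finally, $(\det A)^2\|A^{-1}\|^2\le e_{d-1}(A^*A)$ for invertible $A$. By \eqref{eq:CB} and Lemma \ref{le:local},
$$\E_x\,e_{d-1}(A^*A)=d!\det\Gamma_x\cdot\tr\Gamma_x^{-1}\le\tfrac52d\;\E_x(\det A)^2.$$
Markov's inequality gives the last assertion.
\end{proof}

Fix an integer $k_0\geq2$, to be chosen below. Let $\cG\subset\cS^d$ be the set of tuples such that
\begin{enumerate}
\item[(a)] $A$ is invertible, $v(\bs)\in D$, and each $W_{s_k}$ contains a neighborhood of $v(\bs)$ in $H_{s_k}$;
\item[(b)] any $k_0$ of the vectors $a_1,\dots,a_d$, written as rows, show all $2^{k_0}$ sign patterns among their $n$ columns.
\end{enumerate}

\begin{claim}\label{cl:G}
We have $\PP(\cG)\ge e^{nF(\mu)-o(n)}$.
\end{claim}

\begin{proof}
Fix $x\in X_n$. Call $s$ \emph{typical} if $I$ and $J$ are nonempty proper subsets and, for all $t\in\cJ$,
$$\frac1{|I|}\sum_{i\in I}(x_i-t)_+\le U_\mu(t)+\gamma,\qquad\frac1{|J|}\sum_{j\in J}(\lambda_j-t)_+\ge U_\nu(t)-\gamma,$$
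and the same holds for $I^c$ and $J^c$. For free signs this fails with probability at most $e^{-cn}$. To see this, apply Hoeffding's inequality to $|I|$, to $|J|$, and to the sums at finitely many values of $t$. In the sums over $\lambda$, first truncate $(y-t)_+$ at a large constant, which only decreases them.

Suppose $s$ is typical, and $x'\in V$ differs from $x$ in each coordinate by less than a small fixed constant. Then the coordinates of $x'$ lie in the interior of $\cJ$. For $t\in\cJ$, Lemma \ref{le:mu} gives
$$\sum_{i\in I}(x'_i-t)_+<\sum_{j\in J}(\lambda_j-t)_+-\gamma|I|,$$
and likewise for the complements. Adding these shows that $x'\in D$. If also $x'\in H_s$, then $x'_I$ and $\lambda_J$ have the same sum, as do the complementary vectors. So $x'\in W_s$ by \eqref{eq:major}.

Consider the event that some $s_k$ is not typical, or some $|Z_{s_k}(x)|$ exceeds $n\rho$, or (b) fails. By \eqref{eq:density} and the definition of $\PP_x$, its $\PP_x$-probability is at most
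$$n^6e^{-cn}+n^6e^{-n^2/2}+n^{6k_0}2^{k_0}(1-2^{-k_0})^n,$$
which is exponentially small. By the Cauchy--Schwarz inequality and Lemma \ref{le:det}, this event contributes a fraction $o(1)$ of $\E_x(\det A)^2$. So does the event $\|A^{-1}\|>n$. Outside these events, an invertible $A$ satisfies
$$|v(\bs)-x|\le n\cdot\sqrt d\cdot n\rho\le n^{-1/2}.$$
The previous paragraph then gives (a). Thus $\E_x[(\det A)^2\mathbb 1]\ge\frac12\E_x(\det A)^2$ for large $n$, where $\mathbb 1$ is the indicator of $\cG$. By H\"older's inequality and Lemma \ref{le:det},
$$\E_x\big[|\det A|\,\mathbb 1\big]\ge\frac{\big(\E_x[(\det A)^2\mathbb 1]\big)^{3/2}}{\big(\E_x(\det A)^4\big)^{1/2}}\ge\sqrt{d!}\;e^{-o(n)}.$$

For invertible $A$ we have $|\det A|\int_V\prod_k\varphi_\rho(Z_{s_k}(x))\,dx=1$. Restrict this integral to $X_n$ and use \eqref{eq:tilt}. Lemmas \ref{le:X} and \ref{le:local} give
\begin{align*}
\PP(\cG)&\ge\int_{X_n}f(x)^d\,\E_x\big[|\det A|\,\mathbb 1\big]\,dx\\
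&\ge e^{nh(\mu)-o(n)}\big(2\pi n(1+v_0)\big)^{-d/2}\sqrt{d!}=e^{nF(\mu)-o(n)}.\qedhere
\end{align*}
\end{proof}

It remains to see that the tuples in $\cG$ give many distinct crossings. This is the only place where genericity is used.

\begin{proof}[Proof of Proposition \ref{pr:lower}]
Suppose $A$ is invertible and $v(\bs)\in H_s$, where $s=(a,b)$. The vectors $\one,a_1,\dots,a_d$ form a basis of $\R^n$, so we may write $a=c_0\one+\sum_kc_ka_k$. Pairing with $v(\bs)$ gives $\ip{b-\sum_kc_kb_k}{\lambda}=0$. By Cramer's rule, a nonzero multiple of $b-\sum_kc_kb_k$ is an integer vector with entries at most $(n+1)!$ in size. Since $\lambda$ is generic, this vector is a multiple of $\one$. Comparing coordinate sums, we obtain
\begin{equation}\label{eq:relation}
a=c_0\one+\sum_kc_ka_k,\qquad b=c_0\one+\sum_kc_kb_k.
\end{equation}

Let $\cN$ be the set of tuples with $A$ invertible for which \eqref{eq:relation} holds for some sign vectors $a,b$, with at least $k_0$ of $c_1,\dots,c_d$ nonzero. Put $m=\lfloor n/2\rfloor$. By (P1), the joint law under $\PP$ of $a_k$ and the first $m$ coordinates of $b_k$ has density at most $2\sqrt n/\sqrt{n-m}<3$ relative to free signs. Condition on $a_1,\dots,a_d$. Each of the $2^n$ choices of $a$ determines $c_0,\dots,c_d$. For free signs, the first $m$ coordinates of $c_0\one+\sum c_kb_k$ are independent, and each is $\pm1$ with probability at most $2k_0^{-1/2}$. Hence
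$$\PP(\cN)\le3^d\,2^n\,(2k_0^{-1/2})^m.$$
Choose $k_0$ so large that this is at most $e^{\theta n}$ for large $n$. Since $F(\mu)>\theta$, Claim \ref{cl:G} gives $\PP(\cG\setminus\cN)\ge e^{\theta n}$ for large $n$.

Let $\bs\in\cG\setminus\cN$ and $v(\bs)\in H_s$. Fewer than $k_0$ of $c_1,\dots,c_d$ are nonzero in \eqref{eq:relation}, and at least one is, because $a\ne\pm\one$. If two or more were nonzero, then by (b) the coordinates of $a$ would take at least three values. So exactly one $c_k$ is nonzero. Then $\{c_0+c_k,\,c_0-c_k\}=\{1,-1\}$, and $s=\pm s_k$. Consequently at most $2^dd!$ tuples have the vertex $v(\bs)$. There are therefore at least $|\cS|^de^{\theta n}/(2^dd!)=B_ne^{\theta n}$ crossings in the open set $D$. Lemma \ref{le:vertices} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (2) follows from Lemma \ref{le:vertices} and Propositions \ref{pr:upper} and \ref{pr:lower}.

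Let $\mu$ have mean $0$ and variance $v\in(0,1]$. Write $\mathrm{KL}(\mu)\ge0$ for its relative entropy with respect to the Gaussian measure of the same mean and variance. Then
\begin{equation}\label{eq:KL}
F(\mu)=-\mathrm{KL}(\mu)+\tfrac12\log\frac v{1+v}\le-\tfrac12\log2 .
\end{equation}
So $\Theta(\nu_0)=-\frac12\log2$ for the standard Gaussian measure $\nu_0$. If $m_\lambda\to\nu_0$, the second moments converge as well, and hence $\max|\lambda_j|=o(\sqrt n)$. Generic sequences of this kind exist: almost surely, centered and normalized Gaussian samples form one. By (2), every such sequence has $N(\lambda)=B_n2^{-n/2+o(n)}$. Together with the uniform bound in Proposition \ref{pr:upper}, this proves (1) and the converse in (3).

Finally, suppose $N(\lambda)\ge B_n2^{-n/2-o(n)}$. Proposition \ref{pr:upper} forces $\sum_j\lambda_j^4=o(n^2)$, so $\max|\lambda_j|=o(\sqrt n)$. Any subsequential limit $\nu$ of $m_\lambda$ then has $\Theta(\nu)\ge-\frac12\log2$. By \eqref{eq:KL} and Pinsker's inequality, some sequence of measures $\mu\preceq\nu$ converges to $\nu_0$. So $\nu_0\preceq\nu$. Now $U_\nu-U_{\nu_0}$ is nonnegative and has integral $\frac12(\var\nu-1)\le0$. Hence $\nu=\nu_0$.
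\end{proof}

\section{Applications of the main theorem}

\subsection{Kirwan kernels and weight multiplicities}
For a regular value $p\in\Delta(\lambda)$, let $M_{\lambda,p}=\Phi^{-1}(p)/T$. The Kirwan map $H_T^*(M_\lambda)\to H^*(M_{\lambda,p})$ is surjective \cite{Ki}. By \cite[Theorem 1.1]{GHJ}, its kernels $I_p$ and $I_q$ agree exactly when $p$ and $q$ lie in the same chamber. So Theorem \ref{th:main} counts these ideals.

When $\lambda$ is a dominant integral weight, the chambers are also the domains of polynomiality of the weight multiplicities of the corresponding irreducible representation \cite[Theorem 3.2]{BGR}. Generic integral weights are dense up to scaling. Thus Theorem \ref{th:main}(1) also gives the largest number of polynomial pieces in a weight diagram of $SU(n)$.

\subsection{Homotopy types of reduced spaces}
Different chambers can give isomorphic cohomology rings, as happens for $SU(3)$ \cite[Remark 1.2]{GHJ}. We show that for large $n$ this has little effect on the count. Cohomology has real coefficients below.

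\begin{theorem}\label{th:types}
Let $\lambda$ be a generic sequence as in Theorem \ref{th:main}(2), with $\Theta(\nu)>-\infty$. The number of homotopy types among the spaces $M_{\lambda,p}$, for regular $p\in\Delta(\lambda)$, lies between $e^{-o(n)}N(\lambda)/(n!)^2$ and $N(\lambda)$. In particular, it is $4^{n^2}n^{-O(n)}$.
\end{theorem}

\begin{proof}
The reduced space is constant up to diffeomorphism on each chamber, which gives the upper bound. By Proposition \ref{pr:lower}, it suffices to show that, for large $n$, at most $2(n!)^2$ chambers meeting $D(\cJ,\gamma)$ have the same graded cohomology ring.

We first show that $I_p$ is zero in degrees at most $6$ when $p\in D$ is regular. By the Tolman--Weitsman theorem \cite[Theorem 3]{TW}, $I_p$ is a sum of graded ideals indexed by nonzero $\xi\in V$. The ideal for $\xi$ consists of the classes vanishing at all fixed points $z$ with $\ip z\xi\le\ip p\xi$. Here the fixed points are the rearrangements $z$ of $\lambda$. Order the coordinates so that $\xi_1\ge\dots\ge\xi_n$, and take a strictly decreasing $\xi'$. The Morse index of $\ip\Phi{\xi'}$ at $z$ is twice the number of inversions of $z$, that is, of pairs $i<j$ with $z_i>z_j$. A class of degree at most $6$ that vanishes at all fixed points of index at most $6$ is zero \cite{Ki}. So it is enough to prove $\ip z\xi<\ip p\xi$ when $z$ has at most three inversions. By partial summation, this follows from
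\begin{equation}\label{eq:deep}
\sum_{i>k}z_i>\sum_{i>k}p_i\qquad(0<k<n).
\end{equation}

Let $u=\max_{i\le k}z_i$ and $l=\min_{i>k}z_i$. If $u$ lies below $\cJ$ or $l$ lies above $\cJ$, then \eqref{eq:deep} is clear. Otherwise some $t\in\cJ$ lies between $u$ and $l$. At most three indices $i\le k$ have $z_i>t$, and at most three indices $i>k$ have $z_i<t$. Hence
$$\sum_{i>k}(z_i-t)\ge\sum_i(z_i-t)_+-o(n)>\sum_{i>k}(p_i-t)+\gamma n-o(n),$$
which proves \eqref{eq:deep}.

The entries of $\lambda$ are distinct. So $H_T^*(M_\lambda)$ is the ring of polynomials on $E=V\oplus V$ modulo the relations $\sum x_i^k=\sum y_i^k$. Let $K_p\subset\R[E]$ be the preimage of $I_p$. These ideals distinguish the chambers by \cite{GHJ}. For $p\in D$, we have shown that $K_p$ agrees up to polynomial degree $3$ with the ideal generated by
$$Q_2=\sum x_i^2-\sum y_i^2,\qquad Q_3=\sum x_i^3-\sum y_i^3.$$
Let $p,q\in D$. An isomorphism between the cohomology rings of $M_{\lambda,p}$ and $M_{\lambda,q}$ therefore comes from some $g\in GL(E)$ that carries $K_p$ to $K_q$ and preserves the ideal $(Q_2,Q_3)$. We bound the number of such $g$ up to scalars.

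Clearly $g$ preserves $Q_2$ up to a scalar. The cubic $Q_3$ is harmonic for the Laplacian of $Q_2$, and no nonzero product of $Q_2$ with a linear form is harmonic. So $g$ also preserves $Q_3$ up to a scalar. Polarizing $Q_3$ and raising an index with $Q_2$ assigns to each $(x,y)\in E$ the operator
$$L_{x,y}(x',y')=\big(\pr_V(xx'),\ \pr_V(yy')\big),$$
where the products are coordinatewise. We have $\tr L_{x,y}^2=(1-2/n)(|x|^2+|y|^2)$. Thus $g$ preserves $|x|^2+|y|^2$ up to a scalar too. It follows that $g$ preserves or exchanges the two copies of $V$, and is a similarity on each.

The maxima of $\sum x_i^3$ on the unit sphere of $V$ are the $n$ rearrangements of a positive multiple of $(n-1,-1,\dots,-1)$, and they span $V$. So each of the two similarities is a scalar times a permutation of coordinates. The two scalars agree, because $Q_3$ is preserved up to a scalar. This leaves at most $2(n!)^2$ choices of $g$ up to scalars, and hence at most that many ideals $K_q$ for a given $K_p$.
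\end{proof}

\subsection{An example: evenly spaced eigenvalues}
Let $\lambda$ be a small generic perturbation of an arithmetic progression. Then $\nu$ is uniform on $[-\sqrt3,\sqrt3]$. Among centered measures on this interval with a given variance at most $1$, entropy is maximized by a density proportional to $e^{-ty^2}$ with $t\ge0$. Such a measure is symmetric and decreases away from $0$, so it precedes $\nu$ in the convex order. Thus $\Theta(\nu)$ is a maximum over the single parameter $t$. Numerically it is about $-0.50$, compared with $-\frac12\log2\approx-0.35$ for the Gaussian. These orbits therefore have exponentially fewer chambers than the extremal ones.

The perturbation matters. If $\lambda$ is exactly an arithmetic progression, its subset sums of each given size take $O(n^2)$ values. There are then only $O(n^22^n)$ distinct hyperplanes $H_s$, and the proof of Lemma \ref{le:vertices} gives $N(\lambda)\le2^{n^2}n^{O(n)}$. So the genericity hypothesis in Theorem \ref{th:main}(2) cannot be dropped.

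\end{document}
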